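\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,xspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{\operatorname{d_{TV}}}
\newcommand{\COND}{\textsf{COND}\xspace}
\newcommand{\PCOND}{\textsf{PAIRCOND}\xspace}
\newcommand{\accept}{\textsf{ACCEPT}\xspace}
\newcommand{\reject}{\textsf{REJECT}\xspace}

\title{\textsc{Will the Duel Ever End?}\\ \large (A short proof that monotonicity is testable with constantly many conditional samples)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
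Canonne showed that monotonicity of a distribution on $\{1,\dots,n\}$ can be tested with $\tilde O(1/\eps^{22})$ conditional samples, whatever the value of $n$; Narayanan lowered this to $\tilde O(1/\eps^4)$. We give a short, elementary proof of an $O(1/\eps^4)$ bound. The tester samples a point, picks a uniformly random earlier point, and conditions on the pair until the earlier point is in the lead. Picking the earlier point differently brings the cost down to $\tilde O(1/\eps^2)$, which is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

Do longer waits occur less often than shorter ones? Does demand for a product only fall as it ages? Questions like these ask whether the distribution behind some data is \emph{monotone}, that is, whether $D(1)\ge D(2)\ge\dots\ge D(n)$. From independent samples the answer is expensive: Batu, Kumar, and Rubinfeld~\cite{BKR04} showed that it takes roughly $\sqrt n$ of them to tell a monotone distribution from one that is far from monotone.

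Things change when the tester may sample $D$ conditioned on sets of its choice~\cite{CFGM13,CRS15}. The main theorem of Canonne~\cite[Theorem~4.1]{Can15} states that $\tilde O(1/\eps^{22})$ such queries suffice, with no dependence on $n$. Its proof, like the later one of Narayanan~\cite{Nar21}, rests on a histogram approximation of $D$ and on an intricate algorithm that estimates the distance to uniformity. The purpose of this note is to prove the theorem with neither. For background on distribution testing, see the survey~\cite{Can20}.

\paragraph{Caveat.} We consider only non-tolerant testing on the line. The results of~\cite{Can15} on interval queries and on evaluation queries without samples are not revisited.

\subsection{Results}

Theorem~\ref{thm:main} gives an $O(1/\eps^4)$-query tester, and so implies the theorems of Canonne and Narayanan. Apart from the whole domain, it conditions only on pairs of points (the \PCOND model). Two further bounds then take little extra work; see Table~\ref{tab}. The first, Theorem~\ref{thm:opt}, answers Narayanan's question~\cite{Nar21} of whether $\tilde O(1/\eps^2)$ conditional queries are enough.

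\begin{table}[h]\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
\textsc{Model} & \textsc{Earlier upper bounds} & \textsc{This note} & \textsc{Lower bound}\\\hline
\COND & $\tilde O(\eps^{-22})$~\cite{Can15}, $\tilde O(\eps^{-4})$~\cite{Nar21} & $O(\eps^{-4})$, $\tilde O(\eps^{-2})$ & $\Omega(\eps^{-2})$\\\hline
\PCOND & $\mathrm{poly}(\log n,1/\eps)$~\cite{Can20} & $O(\eps^{-4})$, $\tilde O(\eps^{-2})$ & $\Omega(\eps^{-2})$\\\hline
Dual & $O(\eps^{-1}\log n+\eps^{-2})$~\cite{Can15} & $\tilde O(\eps^{-1})$ & $\Omega(\eps^{-1})$\\\hline
Cumulative Dual & $\tilde O(\eps^{-4})$~\cite{Can15} & $\tilde O(\eps^{-1})$ & $\Omega(\eps^{-1})$\\\hline
\end{tabular}
\caption{Query complexity of testing monotonicity. The lower bounds follow from~\cite[Table~1]{Can15}.}\label{tab}
\end{table}

\subsection{Techniques}

The proof has two steps. The first is to compare $D$ with its own \emph{sorted} version, one level set at a time. This shows that if $D$ is $\eps$-far from monotone, $x\sim D$, and $y$ is uniform in $\{1,\dots,x\}$, then the gap $\max(0,\,1-D(y)/D(x))$ has expectation at least $\eps^2/2$. Reducing to level sets is a technique of Berman, Raskhodnikova, and Yaroslavtsev~\cite{BRY14}, and monotone rearrangements were used for testing Lipschitz functions by Ferreira Pinto~\cite{Fer23}. Canonne points out that the reduction of~\cite{BRY14} does not apply to distributions as it stands. Sorting avoids the difficulty, because it preserves total mass.

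The second step detects the gap without estimating it. We stage a \emph{duel}: sample from $\{x,y\}$ until $y$ has come up more often than $x$. By the gambler's ruin formula, the probability that the duel never ends is exactly the gap. If $D$ is monotone, on the other hand, $m$ duels are likely to be over within $O(m^2)$ queries. Discarding a coin once its running score turns negative is an old idea from sequential analysis~\cite{Pag54}, used in~\cite{MTN13,CK14} to search for a biased coin. Narayanan~\cite{Nar21} applies a different stopping rule to pair queries, in order to estimate ratios.

The general plan of comparing a sample with a random second point goes back to the uniformity tester of~\cite{CRS15}. Closest to ours is the edge tester of Chakrabarty, Chen, Ristic, Seshadhri, and Waingarten~\cite{CCRSW25} for monotone distributions on the hypercube, whose analysis also passes through level sets.

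\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and records two basic facts, and Section~\ref{sec:prev} recalls the earlier proofs for comparison. The main theorem is proved in Section~\ref{sec:simple}, using only Section~\ref{sec:prelim}. Sections~\ref{sec:opt} and~\ref{sec:dual} contain the two further bounds.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, with $[0]=\emptyset$, and $a_+=\max(a,0)$. Throughout, $D$ is a distribution on $[n]$ and $\eps\in(0,1]$. The total variation distance is $\dtv(D,D')=\sum_x (D(x)-D'(x))_+$, and $D$ is \emph{$\eps$-far from monotone} if $\dtv(D,D')\ge\eps$ for every monotone distribution $D'$. A \emph{tester} is given $n$ and $\eps$. It must accept if $D$ is monotone and reject if $D$ is $\eps$-far from monotone, in each case with probability at least $2/3$.

\paragraph{Models and access to the distributions.} A \COND query is a set $S\subseteq[n]$ with $D(S)>0$. It is answered by an independent sample from $D$ conditioned on $S$. In the \PCOND model, $S$ must be $[n]$ or a pair, so every \PCOND tester is a \COND tester. In the Dual and Cumulative Dual models~\cite{CR14}, the tester may draw samples from $D$ and may ask for values $D(x)$ or $D([x])$, respectively.

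\paragraph{On monotone distributions.} For $t\ge0$, define
\[
A_t=\{x: D(x)>t\},\qquad k_t=|A_t|,\qquad d_t=|A_t\setminus[k_t]|=|[k_t]\setminus A_t|.
\]
Thus $d_t$ measures how far the level set $A_t$ is from being a prefix. We pass to level sets through the identity
\begin{equation}\label{eq:layer}
(a-b)_+=\int_0^\infty \mathbf 1\{b\le t<a\}\,dt\qquad(a,b\ge0).
\end{equation}

\begin{fact}\label{fact:sort}
We have $\int_0^\infty k_t\,dt=1$. If $D$ is $\eps$-far from monotone, then $\int_0^\infty d_t\,dt\ge\eps$.
\end{fact}
\begin{proof}
The first integral is $\sum_xD(x)$. Let $D^*$ be the monotone distribution obtained by sorting the values of $D$. Then $\{x:D^*(x)>t\}=[k_t]$, so by~\eqref{eq:layer} the second integral is $\sum_x(D(x)-D^*(x))_+=\dtv(D,D^*)$.
\end{proof}

\paragraph{Other tools.} We need only two textbook properties of random walks~\cite[Chapters~III and~XIV]{Fel68}.

\begin{fact}\label{fact:walk}
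Let $(R_i)$ start at $0$ and take independent steps, $+1$ with probability $p>0$ and $-1$ with probability $q=1-p$.
\begin{enumerate}
\item[(a)] The walk never reaches $-1$ with probability $(1-q/p)_+$.
\item[(b)] If $p=1/2$, then $\Pr[R_i>-m\text{ for all }i\le T]\le m/\sqrt T$ for all integers $m,T\ge1$.
\end{enumerate}
\end{fact}
Part (a) is the gambler's ruin formula. In (b), the probability equals $\Pr[-m<R_T\le m]$ by the reflection principle. By parity, $R_T$ takes at most $m$ values in this range, each with probability at most $2^{-T}\binom{T}{\lfloor T/2\rfloor}\le1/\sqrt T$.

\section{Previous work: Conditional model}\label{sec:prev}

Nothing in this section is used later.

\begin{theorem}[{\cite[Theorem~4.1]{Can15}}]\label{thm:can}
Monotonicity can be tested with $\tilde O(1/\eps^{22})$ \COND queries.
\end{theorem}
\begin{proof}[Proof (sketch)]
Following Birg\'e~\cite{Bir87}, cut $[n]$ into intervals of geometrically growing length. Averaging a monotone distribution over each interval changes it little. Canonne's tester first checks that $D$ is close to its averaged version, through $O(1/\eps^2)$ calls to the $\tilde O(1/\eps^{20})$-query estimator of~\cite{CRS15} for the distance to uniformity. It then checks that the averaged version is close to monotone, by estimating ratios between the weights of consecutive intervals. This second check is justified by two rounds of a procedure that repairs violations.
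\end{proof}

Narayanan~\cite{Nar21} keeps this two-part design. He builds a new $\tilde O(1/\eps^2)$-query estimator for the first part and refines the second, for a total of $\tilde O(1/\eps^4)$ queries. We know of no other proof of a bound independent of $n$.

\section{With conditional samples}\label{sec:cond}

We prove the following two theorems. Either one implies Theorem~\ref{thm:can}.

\begin{theorem}\label{thm:main}
Monotonicity can be tested with $O(1/\eps^4)$ \PCOND queries.
\end{theorem}

\begin{theorem}\label{thm:opt}
Monotonicity can be tested with $O(\log^2(2/\eps)/\eps^2)$ \PCOND queries.
\end{theorem}

\subsection{An \texorpdfstring{$O(1/\eps^4)$}{O(1/eps\^{}4)}-query tester for \PCOND}\label{sec:simple}

Draw $x\sim D$, and then a \emph{partner} $y$ uniformly from $[x]$. The \emph{gap} of the pair is the random variable
\[
G=\Bigl(1-\frac{D(y)}{D(x)}\Bigr)_+ .
\]

\begin{lemma}\label{lem:gap}
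If $D$ is $\eps$-far from monotone, then $\E G\ge\eps^2/2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:layer},
\[
\E G=\sum_{x=1}^n\frac1x\sum_{y\le x}(D(x)-D(y))_+=\int_0^\infty\sum_{x\in A_t}\frac{|[x]\setminus A_t|}{x}\,dt .
\]
Consider one of the $d_t$ points $x\in A_t$ with $x>k_t$. The prefix $[x]$ contains $[k_t]$, so it has at least $d_t$ points outside $A_t$. It has at most $k_t$ points inside $A_t$. Hence
\[
\frac{|[x]\setminus A_t|}{x}\ge\frac{d_t}{d_t+k_t}\ge\frac{d_t}{2k_t}.
\]
Integrating over the $t$ with $k_t>0$, and using Cauchy--Schwarz and Fact~\ref{fact:sort},
\[
\E G\ge\int\frac{d_t^2}{2k_t}\,dt\ge\frac{\bigl(\int d_t\,dt\bigr)^2}{2\int k_t\,dt}\ge\frac{\eps^2}{2}.\qedhere
\]
\end{proof}

The tester is Algorithm~\ref{alg}. It makes at most $m+9m^2$ queries. Each queried pair contains a sample from $D$, and so has positive probability.

\begin{algorithm}[H]
\caption{\textsc{TestMonDuel}}\label{alg}
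\begin{algorithmic}[1]
\Require \PCOND access to $D$, and an integer $m\ge1$
\For{$m$ rounds}
\State Draw $x\sim D$ and a partner $y\in[x]$.
\State \emph{Duel:} if $y\ne x$, query $\{x,y\}$ until $y$ has been returned more often than $x$ in this round.
\EndFor
\State \Return \accept
\Statex \textbf{Cutoff:} once $T=9m^2$ duel queries have been made in total, return \reject if another is needed.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:duel}
Algorithm~\ref{alg} accepts any $D$ with probability at most $(1-\E G)^m$, and accepts any monotone $D$ with probability at least $2/3$.
\end{lemma}
\begin{proof}
Score each duel query as $+1$ if it returns $x$ and $-1$ if it returns $y$. The score of a duel is then a random walk with $q/p=D(y)/D(x)$, stopped when it reaches $-1$.

Imagine the $m$ rounds run independently and with no cutoff. Given $x$ and $y$, a round never ends with probability $G$, by Fact~\ref{fact:walk}(a). (If $y=x$, there is no duel and $G=0$.) Acceptance requires every round to end, which has probability $(1-\E G)^m$.

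Now let $D$ be monotone, and let $S_i$ be the total score of the first $i$ duel queries, over all rounds. A finished duel contributes $-1$ and an unfinished one at least $0$. If the algorithm rejects, fewer than $m$ duels have finished, so $S_i>-m$ for all $i\le T$. Since $D(y)\ge D(x)$, each step of $S$ is $+1$ with probability at most $1/2$, whatever the past. We can therefore couple $S$ with a symmetric walk $R$ so that $R_i\ge S_i$ throughout. By Fact~\ref{fact:walk}(b), the algorithm rejects with probability at most $m/\sqrt T=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=\lceil4/\eps^2\rceil$, so that $m+9m^2=O(1/\eps^4)$. A monotone $D$ is accepted with probability at least $2/3$. An $\eps$-far one is accepted with probability at most $(1-\eps^2/2)^m\le e^{-2}<1/3$.
\end{proof}

\subsection{An \texorpdfstring{$\tilde O(1/\eps^2)$}{O\~{}(1/eps\^{}2)}-query tester for \PCOND}\label{sec:opt}

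Lemma~\ref{lem:duel} holds, with the same proof, for any fixed randomized rule that picks $y\in[x]$ given $x$. The uniform rule is wasteful when all violations are short-range. We therefore give each distance scale about the same weight, as is customary in testing sortedness~\cite{EKKRV00}, except that we merge the scales below about $\eps x$. Let
\[
\delta=\frac{\eps}{12},\qquad \Lambda=1+\ln\frac1\delta,\qquad w(x,y)=\frac1{\max(x-y,\ \delta x)}\quad(y<x).
\]
Since $\sum_{y<x}w(x,y)\le\int_0^x dr/\max(r,\delta x)=\Lambda$, we may pick each $y<x$ with probability $w(x,y)/\Lambda$, and $y=x$ with the remaining probability.

\begin{lemma}\label{lem:gap2}
With this choice of partner, if $D$ is $\eps$-far from monotone then $\E G\ge\eps/(4\Lambda)$.
\end{lemma}
\begin{proof}
Let $W_t$ be the total weight $w$ of the pairs $y<x$ with $x\in A_t$ and $y\notin A_t$. By~\eqref{eq:layer}, $\Lambda\,\E G=\int_0^\infty W_t\,dt$. It suffices to prove
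\begin{equation}\label{eq:level}
d_t\le2W_t+6\delta k_t ,
\end{equation}
because integrating and using Fact~\ref{fact:sort} then gives $\eps\le2\Lambda\,\E G+\eps/2$.

Fix $t$ and drop it from the notation. Choose $j\in\{0,\dots,n\}$ to minimize the size of the symmetric difference $B=A\triangle[j]$. The set $B$ contains $A\setminus[k]$ if $j\le k$, and $[k]\setminus A$ if $j\ge k$, so $d\le|B|$. Also $j-k\le|B|\le|A\triangle[0]|=k$, so $j\le2k$. We charge weight $1/2$ to most points of $B$.
\begin{itemize}
\item Let $x\in A$ with $x>j$. Since $|A\triangle[x]|\ge|B|$, at least half of the points $y\in\{j+1,\dots,x\}$ lie outside $A$. If $x-j\ge\delta x$, each has $w(x,y)\ge1/(x-j)$, so these pairs contribute at least $1/2$ to $W$.
\item Let $y\notin A$ with $y\le j$. Since $|A\triangle[y-1]|\ge|B|$, at least half of the points $x\in\{y,\dots,j\}$ lie in $A$. If $j-y+1\ge\delta j$, each has $w(x,y)\ge1/(j-y+1)$, so these pairs contribute at least $1/2$ to $W$.
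\end{itemize}
No pair is used twice. Those of the first kind lie above $j$ and are charged to their right end, while those of the second kind lie in $[j]$ and are charged to their left end.

An uncharged point of $B$ satisfies either $1\le x-j<\delta x$, which implies $x-j<2\delta j$, or $1\le j-y+1<\delta j$. So at most $3\delta j\le6\delta k$ points are uncharged. Hence $d\le|B|\le2W+6\delta k$, which is~\eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Run Algorithm~\ref{alg} with the new partners and $m=\lceil8\Lambda/\eps\rceil$. It makes $O(\Lambda^2/\eps^2)$ queries. For an $\eps$-far $D$ we have $(1-\E G)^m\le e^{-2}$ by Lemma~\ref{lem:gap2}, so Lemma~\ref{lem:duel} gives correctness.
\end{proof}

\paragraph{Open question.} Theorem~\ref{thm:opt} exceeds the $\Omega(1/\eps^2)$ lower bound by a factor of order $\Lambda^2$, which comes from not knowing the scale of the violations.
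\begin{question}
Do $O(1/\eps^2)$ \COND queries suffice for testing monotonicity?
\end{question}

\section{With Dual access}\label{sec:dual}

When probabilities can be read directly, no duels are needed.

\begin{theorem}
In both the Dual and Cumulative Dual models, monotonicity can be tested with $O(\log(2/\eps)/\eps)$ queries. The tester never rejects a monotone distribution.
\end{theorem}
\begin{proof}
Draw $m=\lceil8\Lambda/\eps\rceil$ independent pairs $(x,y)$ as in Section~\ref{sec:opt}, and reject if and only if $D(y)<D(x)$ for one of them. Each value costs one evaluation query or two cumulative ones. A monotone $D$ always passes. If $D$ is $\eps$-far from monotone, then since $G\le1$, each pair causes rejection with probability $\Pr[G>0]\ge\E G\ge\eps/(4\Lambda)$. So $D$ passes with probability at most $e^{-2}$.
\end{proof}

\end{document}
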